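\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\ds}{\textup{\textsf{d}}}
\newcommand{\zj}{\emptyset'}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Incompressible trees and halting times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barmpalias and Zhang proved that the halting problem is computable from any
Martin-L\"of random real which computes a pruned tree with infinitely many
paths and finite randomness deficiency. We give a one-page proof from the
definitions, using an averaging argument and a pair of halting times.
The same method gives their lower bounds for nearly incompressible trees
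and for arrays.
\end{abstract}

\section{Introduction}

The prefixes of a random real form a tree with one path, whose nodes cannot
be compressed by more than a constant. By flipping some bits we can obtain
any finite number of paths, at the price of a larger constant.
Barmpalias and Zhang \cite{BZ} showed that this price has to be paid:
a random oracle which produces infinitely many paths with a single constant
must compute the halting problem $\zj$.

The obstacle in proving this is that the algorithm which produces the tree
may diverge, or converge arbitrarily late, on other oracles. In \cite{BZ} it
is overcome by a construction which monitors all oracles and compresses strings
as their computations appear. We show that no such construction is needed:
\begin{itemize}
\item once a level and a time bound are fixed, there is a short list of
strings which meets that level of the tree, if it is wide and computed on time,
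for all but a small measure of oracles;
\item unless the oracle computes $\zj$, two halting times provide a suitable
level and time bound.
\end{itemize}

\subsection{Our contribution}\label{sec:contribution}

We follow the terminology of \cite{BZ}. We write $2^n$ for the set of strings
of length $n$, $\mu$ for the uniform measure on $2^\omega$, and $K$ for
prefix-free complexity. Logarithms are in base 2.
A \emph{Martin-L\"of test} is a uniformly $\Sigma^0_1$ sequence $(V_m)$ with
$\mu(V_m)\le 2^{-m}$, and $z$ is \emph{random} if $z\notin\bigcap_m V_m$ for
every such test \cite{ML}. The \emph{deficiency} of a string $\sigma$, and of
a set $E$ of strings, is
\[
\ds(\sigma):=|\sigma|-K(\sigma),
\qquad
\ds(E):=\sup_{\sigma\in E}\ds(\sigma).
\]
We call $E$ \emph{incompressible} if $\ds(E)<\infty$.
A \emph{tree} is a set $T$ of binary strings closed under prefixes. It is
\begin{itemize}
\item \emph{pruned} if each of its strings has a strict extension in $T$;
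\item \emph{proper} if $\sup_n|T\cap 2^n|=\infty$.
\end{itemize}
Our purpose is to give a simple proof of the main result of \cite{BZ}.

\begin{thm}[{Barmpalias and Zhang \cite[Theorem 1.3]{BZ}}]\label{thm:main}
Let $z$ be random and let $T\le_T z$ be a proper pruned tree.
If $T$ is incompressible then $z\ge_T\zj$.
\end{thm}

The whole proof is in \S\ref{sec:trees}. About randomness it uses only the
definition above, and about $K$ only that it is optimal among prefix-free
description methods. It does without the recursion theorem, the
Kraft--Chaitin theorem, approximations to $K$ and difference randomness.

The later sections are not needed for Theorem \ref{thm:main}. They show that
the simpler argument also gives the quantitative bounds.
An \emph{order} is a function $\Nat\to\Nat$ which is nondecreasing and unbounded.

\begin{thm}\label{thm:growth}
Suppose that a random $z\not\ge_T\zj$ computes an order $g$ and a sequence of
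nonempty sets $A_n\subseteq 2^n$. Then, with $p_n:=\lfloor\log|A_n|\rfloor$,
\[
\limsup_n\big(\ds(A_n)-p_n+K(p_n\mid n)+g(n)\big)=\infty .
\]
\end{thm}

We prove this in \S\ref{sec:nearly} and deduce \cite[Theorems 1.6 and 1.7]{BZ}
from it. In \S\ref{sec:arrays} we obtain the bound for arrays,
\cite[Theorem 1.2]{BZ}.

\subsection{Relevant literature}

For trees whose width is at least a computable order, Theorem \ref{thm:main}
follows from the work of Bienvenu and Porter on deep $\Pi^0_1$ classes
\cite[Theorems 5.3 and 7.7]{BP}. Hirschfeldt, Jockusch and Schupp
\cite[\S7]{HJS} proved that perfect trees of random reals are not computable
from 2-random oracles; they also record a statement for difference random oracles.
Barmpalias and Wang \cite{BW} treated weakly 2-random oracles, by a greedy
stage-by-stage selection of vertices in weighted hypergraphs.

There are two proofs of Theorem \ref{thm:main} in \cite{BZ}. Both depend on
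\cite[Lemma 2.4]{BZ}, which bounds the measure of the oracles that output a
given string as part of a set of bounded deficiency. That lemma builds a
prefix-free machine which knows its own coding constant, by the recursion
theorem, and charges each compression to the oracles that it eliminates.
After a counting step \cite[Lemma 3.1]{BZ}, the first proof
\cite[Theorem 3.2]{BZ} passes through a Solovay version of difference tests
\cite[Lemma 2.3]{BZ} and the theorem of Franklin and Ng \cite{FN} that the
difference random reals are the incomplete random reals. The second
\cite[Corollary 3.3]{BZ} converts the difference test into an ordinary test by
speeding up the approximation to $K$.

We use none of these results, but both of our lemmas have precedents.
Lemma \ref{lem:time} isolates an idea from the second proof in \cite{BZ}, where
the enumeration of $\zj$ is compared first with the growth of the tree and then
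with the time needed to compute it. The averaging in Lemma \ref{lem:list} is the
familiar random choice of a hitting set. It was used for Kolmogorov complexity
by Epstein and Levin \cite{EL}, and the closest version is due to Epstein
\cite[Lemma 1 and Theorem 4]{Ep}, who shows that sampling algorithms which halt
almost surely produce strings of large deficiency. For partial algorithms he
enumerates a series of hitting sets, as more computations halt.
The point of this note is that, with the level and the time bound both named
by halting computations, one finite hitting set for each pair suffices,
and its failures form an ordinary Martin-L\"of test.

\section{Incompressible trees}\label{sec:trees}

In this section we prove Theorem \ref{thm:main}. For $e\in\zj$ let $t(e)$ be
the number of steps after which the $e$th computation halts. Note that
\begin{equation}\label{eq:escape}
\text{if $z\not\ge_T\zj$ and $f\le_T z$ is total, then $t(e)>f(e)$ for
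infinitely many $e\in\zj$.}
\end{equation}
Otherwise $z$ could decide whether $e\in\zj$, with finitely many errors, by
waiting $f(e)$ steps.

A \emph{schedule} is a partial computable map $k\mapsto(n_k,s_k)$, whose
domain $D$ consists of positive integers. We think of $n_k$ as a level and of
$s_k$ as a time bound.

\begin{lem}\label{lem:time}
There is a schedule such that, whenever $z\not\ge_T\zj$ and $f,h\le_T z$ are
total, infinitely many $k\in D$ satisfy $n_k>f(k)$ and $s_k>h(n_k)$.
\end{lem}
\begin{proof}
Code pairs by positive integers, and for $k=\pair{i}{j}$ with $i,j\in\zj$ let
$(n_k,s_k):=(t(i),t(j))$.

For each $j$, by \eqref{eq:escape} there is $i\in\zj$ with
$t(i)>f(\pair{i}{j})$. Let $i_j$ be the first such $i$ in a computable
enumeration of $\zj$. Then $j\mapsto h(t(i_j))$ is total and $z$-computable.
By \eqref{eq:escape} again, $t(j)>h(t(i_j))$ for infinitely many $j\in\zj$.
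For each of them, $k=\pair{i_j}{j}$ is as required.
\end{proof}

Next we show that a set which a random oracle computes on time has a member
near the start of a list that can be computed without the oracle.

\begin{lem}\label{lem:list}
Fix a schedule. Suppose that a random $z$ computes nonempty sets
$A_n\subseteq 2^n$, taking $h(n)$ steps on input $n$. There are finite lists
$L_k$ of strings, computable from $k\in D$, such that for all but finitely many
$k\in D$ with $s_k>h(n_k)$:
\[
\text{one of the first $\lceil k2^{n_k}/|A_{n_k}|\rceil$ entries of $L_k$
is in $A_{n_k}$.}
\]
\end{lem}
\begin{proof}
Let $\Phi$ be the given functional, so $\Phi(z;n)=A_n$. Fix $k\in D$, let
$n:=n_k$, and consider the lists $L$ consisting of $k2^n$ strings of length $n$,
with repetitions allowed. Say that $L$ \emph{misses} a nonempty
$A\subseteq 2^n$ if none of its first $\lceil k2^n/|A|\rceil$ entries is in $A$.
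Let
\[
B_k(L):=\{x : \text{within $s_k$ steps, $\Phi(x;n)$ outputs a nonempty subset
of $2^n$ that $L$ misses}\}.
\]
Because of the time bound, $B_k(L)$ is a clopen set which we can compute,
along with its exact measure, from $k$ and $L$.

If the entries of $L$ are chosen uniformly and independently, it misses any
given $A$ with probability at most
\[
\big(1-|A|/2^n\big)^{k2^n/|A|}\le e^{-k}\le 2^{-k}.
\]
So each $x$ is in $B_k(L)$ with probability at most $2^{-k}$, and hence the
average of $\mu(B_k(L))$ over all $L$ is at most $2^{-k}$. Let $L_k$ be the
lexicographically first list with $\mu(B_k(L_k))\le 2^{-k}$.

The sets $V_m:=\bigcup\{B_k(L_k): k\in D,\ k>m\}$ form a Martin-L\"of test, so
$z\notin V_m$ for some $m$. Thus if $k\in D$, $k>m$ and $s_k>h(n_k)$, the list
$L_k$ does not miss $A_{n_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assuming $z\not\ge_T\zj$, we show that $\ds(T)=\infty$. Let $A_n:=T\cap 2^n$ and
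let $h(n)$ be the number of steps in which $z$ computes $A_n$. As $T$ is pruned
and proper, $|A_n|$ is positive, nondecreasing and unbounded. Both $h$ and
\[
f(k):=\min\{n : |A_n|\ge k2^k\}
\]
are total and $z$-computable. By Lemma \ref{lem:time}, infinitely many $k\in D$
satisfy $|A_{n_k}|\ge k2^k$ (so $n_k\ge k$) and $s_k>h(n_k)$. By Lemma
\ref{lem:list}, for all but finitely many of these $k$, some
$\sigma\in A_{n_k}$ is among the first $2^{n_k-k}$ entries of $L_k$.

Describe $\sigma$ by a self-delimiting code for $k$, of length $2\log k+O(1)$,
followed by its position in $L_k$ written with exactly $n_k-k$ bits.
Since $n_k$ and $L_k$ are computable from $k$, this is a prefix-free
description method. Therefore
\[
\ds(T)\ \ge\ n_k-K(\sigma)\ \ge\ k-2\log k-O(1)
\]
for infinitely many $k$, and $\ds(T)=\infty$.
\end{proof}

\section{Nearly incompressible trees}\label{sec:nearly}

Above we only used a lower bound on the size of a level. We get
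Theorem \ref{thm:growth} by including its approximate size in the description.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $h(n)$ be the number of steps in which $z$ computes $A_n$, and let $f(k)$ be
the least $n\ge k$ with $g(n)\ge 2k$. By Lemmas \ref{lem:time} and
\ref{lem:list} there are infinitely many $k$ such that, for $n:=n_k$:
\begin{itemize}
\item $n>k$ and $g(n)\ge 2k$;
\item some $\sigma\in A_n$ is among the first $k2^{n-p_n}\le 2^{n-p_n+k}$
entries of $L_k$.
\end{itemize}
Describe $\sigma$ by a self-delimiting code for $k$, then a shortest
prefix-free program for $p_n$ given $n$, and then its position in $L_k$ in
exactly $n-p_n+k$ bits. This shows that
\[
K(\sigma)\le 2\log k+K(p_n\mid n)+n-p_n+k+O(1).
\]
Hence $\ds(A_n)-p_n+K(p_n\mid n)+g(n)\ge k-2\log k-O(1)$.
\end{proof}

\begin{coro}[{\cite[Theorems 1.6 and 1.7]{BZ}}]
Let $z$ be random, let $T\le_T z$ be a proper pruned tree, and write
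$A_n:=T\cap 2^n$. Each of the following implies $z\ge_T\zj$:
\begin{enumerate}[(i)]
\item $\ds(A_n)\le\log|A_n|-2\log\log|A_n|$ for all large $n$;
\item $n\mapsto|A_n|$ is computable, and for some order $g\le_T z$ we have
$\ds(A_n)\le\log|A_n|-g(n)$ for all large $n$.
\end{enumerate}
\end{coro}
\begin{proof}
It suffices to bound the expression in Theorem \ref{thm:growth} from above.
Recall that $p_n\le\log|A_n|<p_n+1$. For (i), take
$g(n):=\lfloor\frac12\log(p_n+1)\rfloor$ and use
$K(p_n\mid n)\le\frac32\log(p_n+1)+O(1)$.
For (ii), take the given $g$ and use $K(p_n\mid n)=O(1)$.
\end{proof}

\section{Incompressible arrays}\label{sec:arrays}

A set $E$ of strings is \emph{$g$-fat} if for each $n$ there is $m\le n$ with
$|E\cap 2^m|\ge g(n)$. When $g$ is computable we can choose the levels
computably, so one halting time is enough.

\begin{thm}[{\cite[Theorem 1.2]{BZ}}]
Let $z$ be random and let $E\le_T z$ be $g$-fat, where $g$ is a computable order
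and $g(n)/n\to\infty$. If $E$ is incompressible then $z\ge_T\zj$.
\end{thm}
\begin{proof}
Suppose that $z\not\ge_T\zj$. We may assume that $E$ contains the empty string.
Let $m(n)$ be the least $m\le n$ which maximizes $|E\cap 2^m|$, and let $A_n$
consist of the $n$-bit extensions of the strings in $E\cap 2^{m(n)}$. Then $A_n$
is nonempty, $|A_n|\ge 2^{n-m(n)}g(n)$, and $z$ computes $A_n$, say in $h(n)$
steps.

Put $\ell(n):=\lceil\log(n+1)\rceil$. For $k\ge1$ let $n_k$ be the least $n$ with
$g(n)\ge k2^{k+\ell(n)}$, which exists and is computable from $k$. Setting
$s_k:=t(k)$ for positive $k\in\zj$ gives a schedule, and by \eqref{eq:escape}
we have $s_k>h(n_k)$ infinitely often.

Take any large such $k$ and write $n:=n_k$, $m:=m(n)$, $\ell:=\ell(n)$. Since
\[
1\le k2^n/|A_n|\le k2^m/g(n)\le 2^{m-k-\ell},
\]
Lemma \ref{lem:list} shows that one of the first $2^{m-k-\ell}$ entries of $L_k$
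extends some $\tau\in E\cap 2^m$. Describe $\tau$ by a self-delimiting code for
$k$, then $m$ in $\ell$ bits, and then the position of this entry in $m-k-\ell$
bits. This gives $\ds(\tau)\ge k-2\log k-O(1)$, so $\ds(E)=\infty$.
\end{proof}

\section{Conclusion}

A proper pruned tree computed by an incomplete random real is compressible
because, infinitely often, one of its wide levels and a bound on the time needed
to compute that level have a short joint description. From this description
we can find a short list which contains a node of the tree.

Barmpalias and Zhang \cite{BZ} ask whether the deficiency of the levels of such
a tree $T$ has to exceed $p_n-K(p_n)$, where
$p_n=\lfloor\log|T\cap 2^n|\rfloor$. By Theorem \ref{thm:growth}, for every
order $g$ computable from the oracle, however slowly it grows,
\[
\ds(T\cap 2^n)>p_n-K(p_n)-g(n)\quad\text{for infinitely many $n$.}
\]
Our argument does not remove the term $g(n)$, so it leaves their question open.

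\end{document}
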